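\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Mo}{\mathcal M^o_{m,n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dlow}{d_{\mathrm{low}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Monotone Subsequences and the Intrinsic Dimension\\ of Convex Sensing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random points of an unknown convex region in $\R^d$ are ranked by $m$ unknown quasi-convex functions. Can $d$ be recovered from the rankings? Wu and Itskov showed that it can when the region is bounded, the functions are differentiable, and their gradients positively span $\R^d$ at some point. We give a polynomial-time estimator, based on common monotone subsequences of the rankings, that is consistent if and only if the normals to the level sets linearly span $\R^d$ at some point. It needs neither differentiability nor boundedness, $m=d$ functions suffice, and its error probability is exponentially small.

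We also prove that the natural extension to all convex sensing data is false: for $m\ge3$, no estimator consistently finds the smallest dimension in which the data can be realized. Our estimator has one tuning parameter. It can be removed under a logarithmic moment condition, and no method can remove it in general.
\end{abstract}

\tableofcontents

\section{Introduction}

A population of sensory neurons often responds to a stimulus through receptive fields with approximately convex superlevel sets; hippocampal place cells are the standard example. One would like to learn the dimension of the stimulus space from the responses alone. Wu and Itskov \cite{WI} formalized this as the \emph{convex sensing problem}, and we work in their model.

\begin{definition}
A {\bf regular pair} $(\F,P)$ of dimension $d$ consists of a probability measure $P$ on an open convex set $K\subseteq\R^d$ and of continuous {\bf sensors} $\F=\{f_i\colon K\to\R\}_{i\in[m]}$ such that
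\begin{itemize}
\item each $f_i$ is quasi-convex, i.e.\ every set $\{f_i<\lambda\}$ is convex;
\item $P$ is equivalent to Lebesgue measure on $K$, and every level set of every $f_i$ is null.
\end{itemize}
A matrix $M_n$ is {\bf sampled from} $(\F,P)$ if its entries are $f_i(x_a)$, with $x_1,\dots,x_n$ i.i.d.\ from $P$.
\end{definition}

We write $p$ for the density of $P$ and $X$ for a point with law $P$. Almost surely, $M_n$ lies in the set $\Mo$ of $m\times n$ matrices without ties inside a row, so that each row orders the $n$ columns.

\begin{definition}[{\cite[Definition 1.9]{WI}}]\label{def:consistent}
A family of Borel functions $\hat d(\cdot,\eps)\colon\Mo\to\N$ is an {\bf asymptotically consistent estimator} in a class of regular pairs if the following holds for each pair in the class. There is $l>0$ such that $\Pr[\hat d(M_n,\eps)=d]\to1$ as $n\to\infty$, for every $\eps\in(0,l)$.
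\end{definition}

\subsection{Earlier work}

Wu and Itskov use the persistent homology of Dowker complexes to define and estimate a lower bound $\dlow\le d$. They call a pair with differentiable sensors \emph{complete} if the gradients at some point generate $\R^d$ as a convex cone. Their main result \cite[Theorem 4.4]{WI} is that their estimator is asymptotically consistent for complete pairs with bounded $K$ and with sensors that extend continuously to $\overline K$. Completeness requires $m\ge d+1$, and it can fail robustly however large $m$ is (Example~\ref{ex:cube}). We know of no later extension of their theorem.

For sensors that are monotone transforms of linear functions, Lienkaemper \cite{L} bounds the dimension from below using the sign vectors of differences of data points. The same sign vectors underlie our method. Nearest-neighbor estimators are consistent when the observed vectors have a well-behaved density on a $C^1$ manifold; see \cite{OBRS} for a recent result. A regular pair need not have this property.

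The exponent that we measure is classical: the longest coordinatewise increasing chain among $n$ uniform points of $[0,1]^d$ has order $n^{1/d}$ \cite{BW}. The relation between chain length and dimension is also familiar in causal set theory \cite{BG}. What has to be shown here is that the exponent survives when the order comes from arbitrary quasi-convex functions.

\subsection{What the orderings determine}

Let $T_i(x)=P(f_i<f_i(x))$. The distribution function of $f_i(X)$ is continuous, and it is strictly increasing on $f_i(K)$. Hence $T_i$ is a continuous quasi-convex function that orders $K$ exactly as $f_i$ does. The law of $(T_1(X),\dots,T_m(X))$ is the {\bf copula} of the pair. It determines the law of the row orderings of $M_n$ for every $n$. Conversely, it is the limit of the empirical laws of the normalized rank vectors.

\begin{definition}
Two regular pairs are {\bf indistinguishable} if they have the same copula. A regular pair is {\bf minimal} if no pair of smaller dimension is indistinguishable from it.
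\end{definition}

Adding a coordinate that all sensors ignore raises $d$ and preserves the copula. The most that one could hope for is therefore an asymptotically consistent estimator in the class of all minimal pairs.

\subsection{Dimension inference for spanning pairs}

\begin{definition}
A unit vector $\nu$ is a {\bf normal} of $f_i$ at $x\in K$ if $\ip{\nu}{y-x}\le0$ for all $y\in K$ with $f_i(y)\le f_i(x)$. Let $N_i(x)$ be the set of these normals. The {\bf spanning region} is
\[
\Sigma=\bigl\{x\in K:\ \operatorname{span}(\nu_1,\dots,\nu_m)=\R^d\text{ for every choice of }\nu_i\in N_i(x)\bigr\}.
\]
A regular pair is {\bf spanning} if $\Sigma\neq\varnothing$.
\end{definition}

For instance, a pair is spanning as soon as $d$ of its sensors have linearly independent gradients at a single point. Our main results are the following.
\begin{itemize}
\item[(A)] There is a polynomial-time estimator that is asymptotically consistent in the class of all spanning pairs, with exponentially small error probability. It is consistent for no other pair (Theorem~\ref{thm:main}).
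\item[(B)] Spanning pairs include all complete pairs and, more generally, all pairs with $\dlow=d$. The inclusion is strict (Theorem~\ref{thm:compare}, Example~\ref{ex:cube}).
\item[(C)] For $m\geq3$, no estimator is asymptotically consistent in the class of all minimal pairs (Theorem~\ref{thm:nominimal}).
\item[(D)] The parameter $\eps$ can be set to $1/\log n$ if $\E\log(1+|X|+p(X))<\infty$ (Theorem~\ref{thm:free}). For $m\ge3$, no parameter-free estimator is consistent for all spanning pairs (Theorem~\ref{thm:nofree}).
\end{itemize}
These results are asymptotic, and we make no claim about the sample sizes needed in practice.

The paper is organized as follows. Section~2 introduces a statistic of the row orderings and states a scaling theorem for it. Section~3 derives the estimator from that theorem, and Section~4 compares it with the topological method. Section~5 contains the two impossibility theorems. The longer proofs are collected in the Appendix (Section~6).

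\section{Monotone sets of columns and the scaling theorem}

For $s\in\{\pm1\}^m$ and $x,y\in K$, write $x\prec_s y$ if $s_if_i(x)<s_if_i(y)$ for all $i$. This is a strict partial order on $K$, and its restriction to the sample can be read from the data.

\begin{definition}
A set of columns of a real matrix $M$ is {\bf monotone} if it can be ordered so that each row is strictly increasing or strictly decreasing along it. For real $L>0$, a set of columns is {\bf $L$-free} if none of its monotone subsets has more than $L$ elements. The {\bf $L$-width} $w_L(M)$ is the largest size of an $L$-free set.
\end{definition}

We identify the columns of $M_n$ with the sample points. The monotone sets are then the chains of the orders $\prec_s$, and we use the same word for such chains in $K$. The law of $w_L(M_n)$ depends only on the copula. Changing one column changes $w_L$ by at most $1$, so the bounded differences inequality \cite{McD} gives
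\begin{equation}\label{eq:mcd}
\Pr\bigl[\,|w_L(M_n)-\E w_L(M_n)|\ge\delta n\,\bigr]\le2e^{-2\delta^2n}\qquad(\delta>0).
\end{equation}

The link between the orders $\prec_s$ and the geometry is the following restatement of the definition of a normal:
\begin{equation}\label{eq:normal}
\nu\in N_i(x)\ \text{ and }\ \ip{\nu}{y-x}>0\quad\Longrightarrow\quad f_i(y)>f_i(x).
\end{equation}
We need some elementary facts about normals, which are proved in Section~\ref{app:normals}. Continuity properties of this kind go back to Borde and Crouzeix \cite{BC}.

\begin{lemma}\label{lem:normals}
For a regular pair, the following hold.
\begin{itemize}
\item[(i)] Each $N_i(x)$ is nonempty, and $\{(x,\nu):\nu\in N_i(x)\}$ is closed in $K\times S^{d-1}$.
\item[(ii)] There is a Borel set $K_0$ with $P(K_0)=1$ on which each $N_i(x)$ is a single vector $\nu_i(x)$. The maps $\nu_i$ are continuous on $K_0$.
\item[(iii)] $\Sigma$ is open. Thus the pair is spanning if and only if $P(\Sigma)>0$.
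\end{itemize}
\end{lemma}

For $R\ge1$, let $G_R=\{x\in K:|x|\le R,\ p(x)\le R\}$. Note that $P(G_R)\to1$ as $R\to\infty$.

\begin{theorem}[Scaling Theorem]\label{thm:scaling}
Let $M_n$ be sampled from a regular pair of dimension $d$.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $m$ and $d$, such that for all $n\geq 1$, $L>0$ and $R\ge1$,
\[
\frac{\E w_L(M_n)}n\le P(K\setminus G_R)+C\left(\frac{R^dL}{n^{1/d}}\right)^{1/2}.
\]
In particular, $\E w_{L}(M_n)=o(n)$ whenever $L=o(n^{1/d})$.
\item[(ii)] For every $t>0$, \ $\displaystyle\limsup_{n\to\infty}\frac{\E w_{tn^{1/d}}(M_n)}n\le P(\Sigma)$.
\item[(iii)] $\displaystyle\lim_{t\to\infty}\liminf_{n\to\infty}\frac{\E w_{tn^{1/d}}(M_n)}n=P(\Sigma)$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{app:scaling}. The bound in (i) does not depend on the sensors at all. One consequence of the theorem is that the dimension of a spanning pair is determined by the data.

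\begin{corollary}
Every spanning pair is minimal.
\end{corollary}

\begin{proof}
If the pair has dimension $d$, then $\liminf_n\E w_{tn^{1/d}}(M_n)/n>0$ for large $t$, by (iii). For a pair of smaller dimension this limit is $0$, by (i).
\end{proof}

\section{Estimating the dimension}

\subsection{An algorithm for approximating $w_L(M)$}

We do not compute $w_L(M)$ exactly, because a greedy substitute is enough.

\medskip
\noindent{\bf Algorithm 1} (computation of $g_L(M)$).

\noindent{\bf Input:} $M\in\Mo$ and $L>0$.

\noindent{\bf Step 1:} Find a largest monotone set among the remaining columns, breaking ties by a fixed rule.

\noindent{\bf Step 2:} If it has more than $L$ elements, delete it and return to Step 1.

\noindent{\bf Output:} the number $g_L(M)$ of remaining columns.
\medskip

Step 1 is a dynamic program. Sort the columns by the first row, and for $a$ before $b$ let $s(a,b)$ be the sign vector of column $b$ minus column $a$. The size of a longest $\prec_s$-chain ending at $b$ is
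\[
\ell(b,s)=1+\max\{\ell(a,s):a\text{ before }b,\ s(a,b)=s\},\qquad\max\varnothing=0.
\]
Only the sign vectors that occur need to be stored. Step 1 therefore takes $O(mn^2)$ operations, and Algorithm 1 takes $O(mn^3)$.

\begin{lemma}\label{lem:greedy}
For all $L,L'>0$, \ $w_{L'}(M)-nL'/L\le g_L(M)\le w_L(M)$.
\end{lemma}

\begin{proof}
The remaining columns form an $L$-free set, which gives the upper bound. At most $n/L$ sets are deleted, and each of them contains at most $L'$ elements of a given $L'$-free set. This gives the lower bound.
\end{proof}

\subsection{An asymptotically consistent estimator in the class of spanning pairs}

\begin{definition}
For $M\in\Mo$ and $\eps\in(0,1)$, let
\[
\hat d(M,\eps)=\max\bigl\{r\in[m]:\ g_{n^{1/r}/\eps}(M)\ge\eps n\bigr\}.
\]
\end{definition}

The value $r=1$ always qualifies, and $\hat d$ can be computed in $O(m^2n^3)$ operations. We say that an event holds {\bf with exponentially high probability} if, for some $c>0$, its probability is at least $1-e^{-cn}$ for all large $n$. Such an event almost surely holds for all large $n$.

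\begin{theorem}\label{thm:main}
Let $M_n$ be sampled from a regular pair of dimension $d$.
\begin{itemize}
\item[(i)] If the pair is spanning, there is $l>0$ such that, for each $\eps\in(0,l)$, we have $\hat d(M_n,\eps)=d$ with exponentially high probability.
\item[(ii)] If the pair is not spanning, then, for each $\eps\in(0,1)$, we have $\hat d(M_n,\eps)\le d-1$ with exponentially high probability.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\eps$ and let $L=n^{1/r}/\eps$. If $r>d$, then $\E w_L(M_n)=o(n)$ by Theorem~\ref{thm:scaling}(i). If $r=d$ and $\Sigma=\varnothing$, the same holds by Theorem~\ref{thm:scaling}(ii). In both cases, Lemma~\ref{lem:greedy} and \eqref{eq:mcd} give $g_L\le w_L<\eps n$ with exponentially high probability. This proves (ii), and the inequality $\hat d\le d$ in (i).

Now let the pair be spanning, so that $d\le m$ and $P(\Sigma)>0$. By Theorem~\ref{thm:scaling}(iii) and \eqref{eq:mcd}, there is $t$ such that $w_{tn^{1/d}}\ge nP(\Sigma)/2$ with exponentially high probability. On this event, Lemma~\ref{lem:greedy} gives
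\begin{equation}\label{eq:glower}
g_{n^{1/d}/\eps}(M_n)\ge\bigl(P(\Sigma)/2-t\eps\bigr)n.
\end{equation}
The right side is at least $\eps n$ when $\eps<l=P(\Sigma)/(2+2t)$.
\end{proof}

The law of $\hat d$ depends only on the copula. So for every regular pair, $\hat d$ is with exponentially high probability a lower bound for the smallest dimension in which the copula can be realized.

\subsection{Removing the parameter}

\begin{theorem}\label{thm:free}
Let $M_n$ be sampled from a spanning pair of dimension $d$.
\begin{itemize}
\item[(i)] If $\E\log(1+|X|+p(X))<\infty$, then almost surely $\hat d(M_n,1/\log n)=d$ for all large $n$.
\item[(ii)] If $P(\Sigma)>1/2$, then $\max\{r\in[m]:g_{n^{1/r}\log n}(M_n)\ge n/2\}=d$ with exponentially high probability, with no condition on $p$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The moment condition implies $P(K\setminus G_R)=o(1/\log R)$. Let $r>d$, $L=n^{1/r}\log n$ and $R=n^{1/(2d^2(d+1))}$. Then $R^dLn^{-1/d}\le n^{-1/(2d(d+1))}\log n$, so Theorem~\ref{thm:scaling}(i) gives $\E w_L=o(n/\log n)$. By \eqref{eq:mcd}, for large $n$,
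\[
\Pr[g_L\ge n/\log n]\le2\exp\bigl(-n/(2\log^2n)\bigr),
\]
which is summable. The value $r=d$ qualifies with exponentially high probability, by \eqref{eq:glower} with $\eps=1/\log n$. The Borel--Cantelli lemma finishes the proof.

(ii) The values $r>d$ are excluded as in Theorem~\ref{thm:main}. For $r=d$, choose $t$ such that $\liminf_n\E w_{tn^{1/d}}/n>1/2$. Then apply \eqref{eq:mcd} to the inequality $g_{n^{1/d}\log n}\ge w_{tn^{1/d}}-tn/\log n$.
\end{proof}

\section{Spanning pairs and complete pairs}

We recall one feature of $\dlow$ from \cite[Section 3]{WI}. If $\dlow=k+1$, then some family $U_1,\dots,U_m$, with $U_i$ a strict sublevel set of $f_i$ (possibly $\varnothing$ or $K$), has a nerve with nonzero $k$-th homology. Recall also that differentiable sensors are \emph{in general position} if, at almost every point, any $d$ or fewer of their gradients are linearly independent \cite[Definition 5.2]{WI}.

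\begin{theorem}\label{thm:compare}
Let $(\F,P)$ be a regular pair of dimension $d$.
\begin{itemize}
\item[(i)] If $d$ sensors are differentiable at $x$ with linearly independent gradients, then $x\in\Sigma$. In particular, complete pairs are spanning, and $P(\Sigma)=1$ when $m\ge d$ and the sensors are in general position.
\item[(ii)] If $\dlow=d$, then the pair is spanning.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose $\nabla f_i(x)\neq0$ and $\nu\in N_i(x)$. If $\ip{\nabla f_i(x)}{w}<0$, then $f_i(x+tw)<f_i(x)$ for small $t>0$, so $\ip{\nu}{w}\le0$. Hence $\nu$ is a positive multiple of $\nabla f_i(x)$.

(ii) If $d=1$, then $\Sigma=K$. Let $d\ge2$. By the nerve lemma, some union $U=\bigcup_iU_i$ of strict sublevel sets has $H_{d-1}(U)\neq0$; in particular, no $U_i$ equals $K$. By Alexander duality \cite[Section VI.8]{Br}, the complement of $U$ in $\R^d\cup\{\infty\}$ is disconnected. So $\R^d\setminus U$ has a nonempty, compact, relatively open subset $H$.

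Let $x\in H$ be an extreme point of the convex hull of $H$. Every line through $x$ meets $U$, since otherwise a short segment centered at $x$ would lie in $H$. It follows that $x\in K$, because through a point outside $K$ there passes a hyperplane that misses $K$.

Take any $\nu_i\in N_i(x)$. Since $x\notin U_i$, we have $f_i<f_i(x)$ on $U_i$. As $U_i$ is open, it lies in $\{y:\ip{\nu_i}{y-x}<0\}$. If some $w\ne0$ were orthogonal to all the $\nu_i$, the line $x+\R w$ would miss $U$. Thus $x\in\Sigma$.
\end{proof}

Theorem~\ref{thm:main} therefore covers every pair for which the topological bound is attained. It also covers pairs for which that bound carries no information.

\begin{example}\label{ex:cube}
Let $m\ge d\ge2$, let $P$ be uniform on $K=(0,1)^d$, and let $f_i(x)=\ip{a_i}{x}$, where the vectors $a_i\in(0,\infty)^d$ span $\R^d$. Each nonempty sublevel set contains all points of $K$ near the origin. Every nonempty nerve is thus a simplex, and $\dlow\le1$. On the other hand $\Sigma=K$, so Theorems~\ref{thm:main} and~\ref{thm:free} recover $d$.
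\end{example}

\section{The limits of dimension inference}

The two theorems of this section apply to all Borel estimators, including those that use the entries of $M_n$ and not only their order.

\begin{theorem}\label{thm:nominimal}
Let $m\ge3$. There is no asymptotically consistent estimator in the class of all minimal regular pairs with $m$ sensors.
\end{theorem}

\begin{theorem}\label{thm:nofree}
Let $m\ge3$. There is no sequence of Borel functions $\hat d_n\colon\Mo\to\N$ such that $\Pr[\hat d_n(M_n)=d]\to1$ for every spanning pair with $m$ sensors and dimension $d\in\{2,3\}$.
\end{theorem}

Dembo and Peres \cite{DP} related the existence of consistent tests to separation by $F_\sigma$ sets; see \cite{BSGM,Su} for recent developments. We use their idea for Theorem~\ref{thm:nofree}. Definition~\ref{def:consistent} allows a second limit, in $\eps$, so for Theorem~\ref{thm:nominimal} we must go one level higher in the Borel hierarchy.

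\subsection{A family of copulas}

Let $\mu$ be a probability measure on $\R^2$. Take $(V_1,V_2)$ with law $\mu$ and an independent standard Gaussian $W$, and let $C_\mu$ be the copula of
\begin{equation}\label{eq:model}
(W+V_1,\ W+V_2,\ W,\dots,W)\in\R^m.
\end{equation}
The map $\mu\mapsto C_\mu$ is weakly continuous. Indeed, if $\mu_k\to\mu$, then the vectors \eqref{eq:model} converge in law and their marginal distribution functions converge uniformly. Let $\Gamma$ denote the standard Gaussian measure, in whichever dimension is needed.

\begin{lemma}\label{lem:realize}
Let $d\ge2$, let $u\colon\R^{d-1}\to\R^2$ be $C^2$, and let $\mu$ be equivalent to $u_*\Gamma$. Then $C_\mu$ is the copula of a regular pair of dimension $d$ with convex $C^2$ sensors. This pair is spanning if $Du$ has rank $d-1$ somewhere.
\end{lemma}

\begin{proof}
Set $u_i=0$ for $3\le i\le m$. Choose a smooth convex $\Phi$ with $2\Phi'(|x|^2)\ge\max_i\|D^2u_i(x)\|$ for all $x$, and let $A(x)=\Phi(|x|^2)$. Since $D^2A\succeq2\Phi'(|x|^2)I$, the functions
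\[
f_i(x,y)=y+A(x)+u_i(x),\qquad(x,y)\in\R^{d-1}\times\R,
\]
are convex. Their level sets are graphs, hence null. Draw $x$ from the measure with density $\frac{d\mu}{d(u_*\Gamma)}\circ u$ with respect to $\Gamma$, and put $y=W-A(x)$. The law of $(x,y)$ is equivalent to Lebesgue measure, and the sensor vector has the law \eqref{eq:model}. The gradients span $\R^d$ wherever $\nabla u_1,\nabla u_2$ span $\R^{d-1}$, so Theorem~\ref{thm:compare}(i) gives the last claim.
\end{proof}

Consider a countable family of segments in $\R^2$, each of which can be reached from $0$ along finitely many segments of the family, with consecutive ones sharing an endpoint. We call a probability measure a {\bf graph measure} if it is equivalent to the sum of the length measures of such a family and of point masses at some of the endpoints or at $0$.

\begin{lemma}\label{lem:tour}
Every graph measure is equivalent to $\gamma_*\Gamma$ for some smooth even path $\gamma\colon\R\to\R^2$ that vanishes to infinite order at $0$.
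\end{lemma}

\begin{proof}
Starting from $0$, make an infinite sequence of moves of unit duration. Each move either traverses a segment or rests at an atom. Returning to $0$ when necessary, we can traverse every segment and rest at every atom. Traverse the segments with a smooth time change whose derivative is positive in the interior and whose derivatives all vanish at both ends. Finally, set $\gamma(-t)=\gamma(t)$.
\end{proof}

Thus $C_\mu$ can be realized in dimension $2$ whenever $\mu$ is a graph measure. The next lemma is the main construction. Let
\[
Z=\{0,1\}^{\N\times\N},\qquad Z_0=\{z\in Z:\text{ each row of $z$ has finitely many ones}\}.
\]

\begin{lemma}\label{lem:family}
There is a weakly continuous family $(\mu_z)_{z\in Z}$ such that each $C_{\mu_z}$ is the copula of a regular pair of dimension $9$, and $C_{\mu_z}$ is the copula of a regular pair of dimension at most $2$ if and only if $z\in Z_0$.
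\end{lemma}

To handle discontinuous estimators, we relabel the sensor values at random. Given a regular pair and continuous strictly increasing functions $\varphi_1,\dots,\varphi_m$ on $\R$, the {\bf relabeled pair} has the sensors $\varphi_i\circ T_i$. It is regular, and it has the same dimension, copula and normals as the original pair.

\begin{lemma}\label{lem:blur}
There is a random choice of $\varphi=(\varphi_1,\dots,\varphi_m)$ with the following property. For each $n$ and each Borel set $B\subseteq\Mo$, the probability that a matrix sampled from the relabeled pair lies in $B$, averaged over $\varphi$, is a weakly continuous function of the copula.
\end{lemma}

These two lemmas are proved in Sections~\ref{app:family} and~\ref{app:blur}.

\subsection{Proof of Theorem \ref{thm:nominimal}}

We use the standard fact that $Z_0$ is $\mathbf\Pi^0_3$-complete, and in particular is not a countable union of $G_\delta$ sets \cite[Section 23.A]{Ke}.

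Suppose that $\hat d$ is asymptotically consistent for all minimal pairs. For each $z\in Z$, choose a minimal pair with copula $C_{\mu_z}$. Its dimension is at most $2$ exactly when $z\in Z_0$, and all its relabelings are minimal. For a sample from the relabeled pair, let
\[
q_{j,n}(z,\varphi)=\Pr[\hat d(M_n,1/j)\le2],\qquad q_{j,n}(z)=\E_\varphi\,q_{j,n}(z,\varphi).
\]
Each $q_{j,n}$ is continuous on $Z$, by Lemma~\ref{lem:blur}. For fixed $z$ and $\varphi$, and all sufficiently large $j$, the limit $\lim_nq_{j,n}(z,\varphi)$ equals $1$ if $z\in Z_0$ and $0$ otherwise. Fatou's lemma in $n$ and dominated convergence in $j$ give
\[
\lim_j\liminf_nq_{j,n}(z)=1\quad(z\in Z_0),\qquad\lim_j\limsup_nq_{j,n}(z)=0\quad(z\notin Z_0).
\]
Therefore
\[
Z_0=\bigcup_J\ \bigcap_{j\ge J}\ \bigcap_N\ \bigcup_{n\ge N}\{z:q_{j,n}(z)>1/2\}.
\]
This is a countable union of $G_\delta$ sets, a contradiction.\qed

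\subsection{Proof of Theorem \ref{thm:nofree}}

Let $\eta_l$ be the law of $\rho(\cos\theta,\sin\theta)$, where $\rho$ is uniform on $[0,1]$ and $\theta$ is an independent uniform multiple of $2\pi/2^l$. Define $\eta_\infty$ in the same way, with $\theta$ uniform on the circle. Then $\eta_l\to\eta_\infty$ weakly. For $z\in\{0,1\}^\N$, set $l_0(z)=1$ and $l_k(z)=\inf\{l\ge k:z_l=1\}\in\N\cup\{\infty\}$ for $k\ge1$. The measure
\[
\mu'_z=\sum_{k\ge0}2^{-k-1}\eta_{l_k(z)}
\]
depends continuously on $z$. Let $I$ be the set of sequences with infinitely many ones.

If $z\in I$, then $\mu'_z$ is a graph measure without atoms. By Lemmas~\ref{lem:tour} and~\ref{lem:realize}, $C_{\mu'_z}$ is the copula of a spanning pair of dimension $2$.

If $z\notin I$, then $\mu'_z$ is equivalent to area on the unit disc plus length on finitely many radii. Let $\gamma$ be the path of Lemma~\ref{lem:tour} for these radii, and define
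\[
u(x_1,x_2)=\begin{cases}\gamma(x_1),&x_1\ge0,\\ e^{1/x_1}(\cos x_2,\sin x_2),&x_1<0.\end{cases}
\]
This map is smooth, it has rank $2$ where $x_1<0$, and $u_*\Gamma$ is equivalent to $\mu'_z$. So $C_{\mu'_z}$ is the copula of a spanning pair of dimension $3$.

Suppose that estimators $\hat d_n$ as in the theorem exist. Let $q_n(z)$ be the probability that $\hat d_n(M_n)=2$ for these pairs, averaged over the random relabeling. The functions $q_n$ are continuous and converge pointwise to the indicator of $I$. Hence $I=\bigcup_N\bigcap_{n\ge N}\{q_n\ge1/2\}$ is a countable union of closed sets. These sets are nowhere dense, because the complement of $I$ is dense. That complement is also countable, which contradicts the Baire category theorem.\qed

\medskip
Theorem~\ref{thm:nominimal} does not exclude estimators for classes that lie strictly between the spanning pairs and the minimal pairs. We do not know, for example, whether one exists for all minimal pairs with real-analytic sensors, or for all minimal pairs with $m=2$.

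\section{Appendix: proofs of the scaling theorem and of the remaining lemmas}

\subsection{Proof of Lemma \ref{lem:normals}}\label{app:normals}

Write $f=f_i$, $N=N_i$, and let $D_x=\{f\le f(x)\}$, a convex set. Since level sets are null, $\{f<f(x)\}$ is dense in the interior of $D_x$.

(i) If $x$ were interior to $D_x$, it would be a convex combination of points of the convex set $\{f<f(x)\}$, which is absurd. So $D_x$ has a supporting hyperplane at $x$, and $N(x)\neq\varnothing$.

Let $x_k\to x\in K$ and $\nu_k\to\nu$ with $\nu_k\in N(x_k)$, and let $y\in D_x$. If $f(y)<f(x)$, or if $x$ minimizes $f$, then $f(y)\le f(x_k)$ for large $k$, and so $\ip{\nu}{y-x}\le0$. If $x$ does not minimize $f$, then $D_x$ has nonempty interior, so $\{f<f(x)\}$ is dense in $D_x$. The inequality then extends to all $y\in D_x$. Thus $\nu\in N(x)$.

(ii) For $v\neq0$ and $k\ge1$, let $E_{v,k}$ be the set of $x$ at which there are $\nu,\nu'\in N(x)$ with $\ip{\nu}{v}\ge1/k$ and $\ip{\nu'}{v}\le-1/k$. It is closed in $K$, by (i). By \eqref{eq:normal}, each $x\in E_{v,k}$ is the unique minimizer of $f$ on $K\cap(x+\R v)$. So $E_{v,k}$ meets each line parallel to $v$ at most once, and it is null by Fubini's theorem. If $\nu\ne\nu'$ are unit vectors, then $\ip{\nu}{v}>0>\ip{\nu'}{v}$ for all $v$ near $\nu-\nu'$. Hence the sets $E_{v,k}$ with rational $v$ cover all points with more than one normal. Let $K_0$ be the complement of their union over all sensors. Continuity of $\nu_i$ on $K_0$ follows from (i) and compactness of the sphere.

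(iii) The $m$-tuples of unit vectors that do not span $\R^d$ form a compact set. By (i), $K\setminus\Sigma$ is closed in $K$.\qed

\subsection{Three counting lemmas}

A {\bf frame} $(b,s)$ consists of a basis $b_1,\dots,b_d$ of $\R^d$ with $|b_1|=1$ and a sign vector $s\in\{\pm1\}^m$. It is {\bf adapted} to $x\in K_0$ if
\begin{equation}\label{eq:adapted}
s_i\ip{\nu_i(x)}{b_1}>\sum_{j\ge2}|\ip{\nu_i(x)}{b_j}|\qquad\text{for all }i\in[m].
\end{equation}
The {\bf tiles} of mesh $h$ are the sets $\{h\sum_jz_jb_j:k_j\le z_j<k_j+1\}$, $k\in\mathbb Z^d$. We call $k_1$ the height of the tile. The tiles with given $k_2,\dots,k_d$ form a {\bf tower}. For a finite set $A\subset K$, let $\ell_s(A)$ be the largest size of a $\prec_s$-chain in $A$.

\begin{lemma}\label{lem:tower}
If $(b,s)$ is adapted to every point of a finite set $A$, then each tower satisfies
\[
\sum_{Q\text{ in the tower}}\ell_s(A\cap Q)\le2\ell_s(A).
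\]
In particular, $A$ meets at most $2\ell_s(A)$ tiles of each tower.
\end{lemma}

\begin{proof}
Let $x,y\in A$ lie in one tower, with the tile of $y$ higher than that of $x$ by at least $2$. Then $y-x=h\sum z_jb_j$ with $z_1>1$ and $|z_j|<1$ for $j\ge2$. By \eqref{eq:adapted}, $s_i\ip{\nu}{y-x}>0$ for both $\nu=\nu_i(x)$ and $\nu=\nu_i(y)$. Apply \eqref{eq:normal} at $x$ when $s_i=1$, and at $y$ when $s_i=-1$. This gives $x\prec_sy$. Hence chains taken from the tiles of even height concatenate to a single chain, and so do chains from the tiles of odd height.
\end{proof}

\begin{lemma}\label{lem:cells}
Consider countably many disjoint Borel sets, called cells, each of $P$-measure at most $\beta/n$. The largest number of sample points contained in a union of at most $J$ cells has expectation at most $(Jn(1+\beta))^{1/2}$.
\end{lemma}

\begin{proof}
Let the cell $c$ have measure $p_c$ and contain $n_c$ sample points. By the Cauchy--Schwarz inequality, the number in question is at most $(J\sum_cn_c^2)^{1/2}$. Moreover, $\E\sum_cn_c^2\le\sum_c(np_c+n^2p_c^2)\le n(1+\beta)$. Now apply Jensen's inequality.
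\end{proof}

\begin{lemma}\label{lem:isolated}
Let $E\subseteq K$ and $\pi\colon E\to\R^k$ be Borel, and let $r>0$. Suppose that
\begin{itemize}
\item[(a)] $P\{x\in E:|\pi(x)-y|\le r\}\le\beta$ for all $y\in\R^k$;
\item[(b)] every monotone subset of $E$ whose images under $\pi$ are pairwise more than $r$ apart has at most $L$ elements.
\end{itemize}
Then $\E w_L(M_n)\ge nP(E)(1-n\beta)$.
\end{lemma}

\begin{proof}
Keep a sample point $x_a\in E$ if no other sample point $x_b\in E$ has $|\pi(x_a)-\pi(x_b)|\le r$. By (a), each sample point is kept with probability at least $P(E)(1-n\beta)$. By (b), the kept points form an $L$-free set.
\end{proof}

\subsection{Proof of the Scaling Theorem}\label{app:scaling}

For any $m$ unit vectors there is a unit vector $b_1$ that is orthogonal to none of them. Completing it to a basis with short vectors gives a frame that satisfies \eqref{eq:adapted} for these $m$ vectors. The condition is open, and $(S^{d-1})^m$ is compact. So there is a finite list of frames, depending only on $m$ and $d$, and a Borel partition $K_0=E_1\cup\dots\cup E_N$ such that the $k$-th frame is adapted to every point of $E_k$.

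\begin{proof}[Proof of (i)]
Fix $k$ and use the tiles of the $k$-th frame, with mesh $h=n^{-1/d}\le R$. At most $C(R/h)^{d-1}$ towers meet $G_R$. By Lemma~\ref{lem:tower}, an $L$-free set of sample points in $E_k\cap G_R$ meets at most $J=CLR^{d-1}n^{1-1/d}$ tiles. The intersection of a tile with $G_R$ has $P$-measure at most $CR/n$. By Lemma~\ref{lem:cells}, the largest such set has expected size at most $Cn(R^dLn^{-1/d})^{1/2}$. Sum over $k$, and add the expected number of sample points outside $G_R$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may assume $d\ge2$, since $\Sigma=K$ when $d=1$. Let $L=tn^{1/d}$. Up to a set of arbitrarily small measure, $K\setminus\Sigma$ is a finite union of compact sets $E\subseteq(E_k\cap G_R)\setminus\Sigma$, with $R$ large. It suffices to show, for one such $E$, that the largest $L$-free set of sample points in $E$ has expected size $o(n)$.

Let $(b,s)$ be the frame of $E_k$, and put $v=b_1$. By compactness, there is $c>0$ with $s_i\ip{\nu_i}{v}\ge c$ on $E$ for all $i$. Fix $\delta\in(0,1)$. Choose $r\in(0,1]$ so small that, for each tile $Q$ of mesh $r$, every $\nu_i$ varies by at most $\delta$ on $E\cap Q$. We call these tiles coarse. The constants $C$ below do not depend on $\delta$, $r$ or $n$.

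For each coarse tile $Q$ that meets $E$, pick $x_Q\in E\cap Q$. Since $x_Q\notin\Sigma$, some unit vector $w$ is orthogonal to all the $\nu_i(x_Q)$. The distance from $v$ to the line $\R w$ is at least $|\ip{\nu_1(x_Q)}{v}|\ge c$. Let $e_3,\dots,e_d$ be an orthonormal basis of $\{v,w\}^\perp$, and set
\[
b^Q=\Bigl(v,\ \frac{c}{d\delta}\,w,\ \frac cd\,e_3,\dots,\frac cd\,e_d\Bigr).
\]
On $E\cap Q$ we have $|\ip{\nu_i}{w}|\le\delta$, so $(b^Q,s)$ is adapted to every point of $E\cap Q$. Also $C^{-1}\le\delta|\det b^Q|\le C$.

Subdivide $Q$ by the tiles of $b^Q$ with mesh $h=(\delta/n)^{1/d}$, which we call fine. The cells are the intersections of $E\cap Q$ with these tiles, for all $Q$. Each cell has $P$-measure at most $Rh^d|\det b^Q|\le C/n$.

The fine towers of $b^Q$ project along $v$ to disjoint parallelepipeds in $v^\perp$. These have $(d-1)$-dimensional volume $h^{d-1}|\det b^Q|$ and diameter at most $Ch/\delta$, which is less than $r$ for large $n$. Hence at most $C\delta(r/h)^{d-1}$ fine towers meet $Q$.

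Now let $A$ be an $L$-free set of sample points in $E$. By Lemma~\ref{lem:tower} for the fine towers, $A\cap Q$ meets at most $C\delta(r/h)^{d-1}\ell_s(A\cap Q)$ cells. At most $Cr^{1-d}$ coarse towers meet $E$, so Lemma~\ref{lem:tower} for the coarse towers gives $\sum_Q\ell_s(A\cap Q)\le CLr^{1-d}$. Thus $A$ meets at most
\[
J=C\delta Lh^{1-d}=Ct\delta^{1/d}n
\]
cells. By Lemma~\ref{lem:cells}, the expected size of the largest such $A$ is at most $C(t\delta^{1/d})^{1/2}n$ for large $n$. Since $\delta$ is arbitrary, it is $o(n)$.
\end{proof}

\begin{proof}[Proof of (iii)]
In view of (ii), only the lower bound is needed. Choose $R$ and a compact set $E\subseteq\Sigma\cap K_0\cap G_R$ with $P(E)$ as close to $P(\Sigma)$ as desired.

Fix $x_0\in E$. There is a set $\sigma$ of $d$ indices for which the vectors $\nu_i^0=\nu_i(x_0)$ form a basis. Then $\sum_{i\in\sigma}|\ip{\nu_i^0}{z}|\ge\kappa|z|$ for some $\kappa>0$ and all $z$. Let $\delta=\kappa/(4d)$, and let $U$ be an open ball about $x_0$ such that $|\nu_i-\nu_i^0|\le\delta$ on $U\cap K_0$ for all $i\in\sigma$.

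Suppose that $x\prec_sy$ in $U\cap K_0$. If $s_i=1$, then $\ip{\nu_i(y)}{y-x}\ge0$. If $s_i=-1$, then $\ip{\nu_i(x)}{y-x}\le0$. In both cases $s_i\ip{\nu^0_i}{y-x}\ge-\delta|y-x|$, and therefore
\[
\Bigl\langle\sum_{i\in\sigma}s_i\nu_i^0,\ y-x\Bigr\rangle\ge\sum_{i\in\sigma}|\ip{\nu_i^0}{y-x}|-2d\delta|y-x|\ge\frac\kappa2|y-x|.
\]
The left side telescopes along a $\prec_s$-chain. So the polygonal path through any monotone subset of $U\cap K_0$ has length at most $(2d/\kappa)\operatorname{diam}U$.

Cover $E$ by finitely many such balls. We obtain $\Lambda$ such that, for all $r>0$, an $r$-separated monotone subset of $E$ has at most $\Lambda(1+1/r)$ elements. Apply Lemma~\ref{lem:isolated} with $\pi$ the identity, $r=\theta n^{-1/d}$ and $\beta=CR\theta^d/n$. For $t\ge\Lambda(1+1/\theta)$ it gives
\[
\E w_{tn^{1/d}}(M_n)\ge nP(E)(1-CR\theta^d).
\]
Let $t\to\infty$ and then $\theta\to0$.
\end{proof}

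\subsection{Proof of Lemma \ref{lem:family}}\label{app:family}

The construction adapts the nested cubes that Kaufman \cite{Ka} used to map a cube onto a square with rank at most one. Here the limit set has positive measure, and each generation can be switched on or off.

\medskip
\noindent{\bf Step 1: the cubes.} We choose integers $2\le B_1<B_2<\cdots$ inductively, and put $r_l=B_l^{-7}$ and $r_0=1$. The only cube of generation $0$ is $[0,1]^8$. Divide each cube of generation $l-1$ into $B_l^8$ congruent boxes, and shrink each box about its center by the factor $1-2^{-l}$. The resulting closed cubes form generation $l$. Let $D$ be the set of points that lie in a cube of every generation. It has volume $\prod_l(1-2^{-l})^8>0$, which is shared equally among the cubes of any one generation.

For a cube $Q$ of generation $l$, let $\chi_Q\colon\R^8\to[0,1]$ be a product of smooth one-dimensional bump functions such that
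\begin{itemize}
\item $\chi_Q=1$ exactly on $Q$, and $\chi_Q=0$ outside the interior of the box of $Q$;
\item $\nabla\chi_Q\ne0$ wherever $0<\chi_Q<1$;
\item $\|\chi_Q\|_{C^2}\le A_lB_l^2$, where $A_l$ depends only on $l$ and $B_1,\dots,B_{l-1}$.
\end{itemize}
Label the $B_l^8$ children $Q$ of each cube of generation $l-1$ bijectively by the points $v_Q$ of the planar grid $r_l\{1,\dots,B_l^4\}^2$. Let $\psi_l=\sum_Q\chi_Qv_Q$, where the sum is over generation $l$. Since $|v_Q|\le2B_l^{-3}$, we have $\|\psi_l\|_\infty\le2B_l^{-3}$ and $\|\psi_l\|_{C^2}\le CA_l/B_l$. Choose $B_l$ so large that
\begin{equation}\label{eq:small}
\|\psi_l\|_{C^2}\le2^{-l}\qquad\text{and}\qquad\|\psi_l\|_\infty\le2^{-l}r_{l-1}.
\end{equation}
Note that $\psi_l$ is constant on each cube of generation $l$, and vanishes outside the cubes of generation $l-1$.

\medskip
\noindent{\bf Step 2: the family.} For $z\in Z$, define
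\[
u_z(x)=\sum_{j\ge1}\sum_{l\ge1}z_{jl}\,\psi_l(x-2je_1),\qquad\mu_z=(u_z)_*\Gamma.
\]
Different rows $j$ have disjoint supports. By \eqref{eq:small}, $u_z$ is $C^2$, and $u_z(x)$ is continuous in $z$ for each $x$. So $\mu_z$ is weakly continuous in $z$, and Lemma~\ref{lem:realize} realizes $C_{\mu_z}$ in dimension $9$.

\medskip
\noindent{\bf Step 3: the case $z\in Z_0$.} Suppose $z_{jl}=1$, and let $Q$ be a cube of generation $l$. On the region $\{0<\chi_Q<1\}$, the earlier terms of row $j$ are constant and the later terms vanish. Thus $u_z(x+2je_1)=c+\chi_Q(x)v_Q$ there, where $c$ is either $0$ or the far endpoint of the corresponding segment for an ancestor of $Q$. The function $\chi_Q$ is a submersion of this region onto $(0,1)$. So the region contributes to $\mu_z$ a measure equivalent to length on the segment $[c,c+v_Q]$.

Each row has finitely many ones, so outside all these regions $u_z$ takes only the value $0$ and the values at endpoints of the segments. Hence $\mu_z$ is a graph measure. Lemmas~\ref{lem:tour} and~\ref{lem:realize} realize $C_{\mu_z}$ in dimension $2$.

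\medskip
\noindent{\bf Step 4: the case $z\notin Z_0$.} Fix a row $j$ with infinitely many ones, and let $z_{jl}=1$. If $x\in D$ lies in the cube $Q$ of generation $l$, then
\[
u_z(x+2je_1)=c+v_Q+e,
\]
where $c$ depends only on the parent of $Q$, and $|e|\le r_l$ by \eqref{eq:small}. The labels $v_Q$ form a grid of mesh $r_l$. So, for any disc of radius $3r_l$, only a bounded number of the children of each parent contain points of $D$ that are mapped into that disc. It follows that
\begin{equation}\label{eq:disc}
\Gamma\{x\in D+2je_1:u_z(x)\text{ lies in the disc}\}\le CB_l^{-8}=Cr_l^{8/7}.
\end{equation}
Here and below the constants do not depend on $l$.

In the pair of dimension $9$ from Step 2, let $E$ be the set where $x\in D+2je_1$ and $|W|\le1$. Then $P(E)>0$. Let $\pi=(f_1,f_2,f_3)=(W+u_{z,1},\,W+u_{z,2},\,W)$, which is bounded on $E$. If $\pi$ lies in a given ball of radius $r_l$, then $W$ lies in a given interval of length $2r_l$, and $u_z$ lies in a given disc of radius $3r_l$. By independence and \eqref{eq:disc}, hypothesis (a) of Lemma~\ref{lem:isolated} holds with $r=r_l$ and $\beta_l=Cr_l^{15/7}$.

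Each coordinate of $\pi$ is monotone along a monotone subset of $E$, so the polygonal path through its image has bounded length. Hence hypothesis (b) holds with $L_l=C/r_l$. For $n_l=\lfloor1/(2\beta_l)\rfloor$ we obtain
\[
\E w_{L_l}(M_{n_l})\ge n_lP(E)/2,\qquad\text{while}\qquad L_ln_l^{-1/2}=O(r_l^{1/14}).
\]
This holds for infinitely many $l$, and $r_l\to0$. By Theorem~\ref{thm:scaling}(i), no regular pair of dimension at most $2$ has the copula $C_{\mu_z}$.\qed

\subsection{Proof of Lemma \ref{lem:blur}}\label{app:blur}

Enumerate the intervals $[\alpha_k,\beta_k]$ with rational endpoints $\alpha_k<\beta_k$. Let $h_k$ be the continuous function that is $0$ to the left of the $k$-th interval, $1$ to its right, and affine on it. Put
\[
\varphi_i=\sum_{k\ge1}2^{-k}\xi_{ik}h_k,
\]
where the $\xi_{ik}$ are independent and uniform on $(0,1)$. Each $\varphi_i$ is continuous and strictly increasing. Let $\varphi(M)$ be the matrix obtained by applying $\varphi_i$ to row $i$ of $M$, for each $i$. We claim that $H(M)=\Pr[\varphi(M)\in B]$ is continuous on $\Mo$.

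Fix $M^0\in\Mo$. For each entry of $M^0$, select a rational interval that lies strictly below it and strictly above all smaller entries of its row. For $M$ near $M^0$, the selected functions $h_k$ take the same values, $0$ or $1$, on the entries of $M$ as on those of $M^0$. In each row, after sorting, these values form an invertible triangular matrix. So the $mn$ selected terms contribute to $\varphi(M)$ a random matrix $Y$ that has a density and does not depend on $M$. The other terms contribute a random matrix $b(M)$ that is independent of $Y$ and continuous in $M$. Translation is continuous in $L^1$, so $b\mapsto\Pr[Y+b\in B]$ is continuous. Dominated convergence now proves the claim.

The averaged probability in the lemma is $\int H\,dC^{\otimes n}$, where $C$ is the copula. The function $H$ is bounded and continuous on the open set $\Mo$, which has full $C^{\otimes n}$-measure for every copula $C$. Hence the integral is weakly continuous in $C$.\qed

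\end{document}
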